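\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Cooling Fermi gases of strontium by erasure of the nuclear spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evaporation brings $^{87}$Sr to about a tenth of the Fermi temperature and discards most of the atoms on the way. We propose a cooling cycle that keeps them. A gas with $N$ spin states is loaded into a lattice, where the nuclear spins take up its entropy, and the spins are then erased by optical pumping. Within the SU($N$) Hubbard model, we prove that an ideal cycle lowers the entropy per atom from $s$ to $\max(s-\ln N,0)$ and that this gain is optimal. The error bounds hold in any dimension and for any system size. For $N=10$, one cycle suffices for samples up to $T/T_F=0.25$. At $U/t=100$ and a pumping error of 1\%, at least 97\% of the atoms remain, with an entropy no larger than that of a trapped gas at $T/T_F=0.012$. The work is theoretical. The entropy after loading and the pumping error enter as parameters.
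\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Degenerate gases of fermionic strontium are the starting point for studies of SU($N$) magnetism \cite{Gorshkov} and for three-dimensional lattice clocks \cite{Campbell}. Both applications are limited by the entropy of the sample. The standard way to lower it is evaporation, which slows down in the degenerate regime because of Pauli blocking \cite{Holland}.

The review by Stellmer, Schreck, and Killian \cite{Review} shows what evaporation achieves. A mixture of ten spin states reached $T/T_F=0.10(1)$, with about 6\% of the trapped atoms remaining. Two spin states reached $0.17(1)$. A single spin state reached $0.12$ along one trap axis and $0.23$ along another. The same review reports the loading of ten spin states into a lattice and, separately, optical pumping with a spin purity of 99.9\%.

Here we show that these two techniques form a refrigerator if the pumping is done \emph{after} the loading. An atom that is alone on a lattice site can hold an entropy $\ln N$ in its nuclear spin. For $^{87}$Sr this is 2.30, more than the whole entropy per atom of a gas at $T/T_F=0.25$. (We set $k_B=\hbar=1$.) Pumping all atoms into one spin state removes this entropy and turns the Mott insulator into a band insulator. No part of the cloud has to be sacrificed as a reservoir.

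In Sec.~\ref{sec:history} we recall earlier work. Section~\ref{sec:cycle} defines the cycle and states the result, which is proved in Secs.~\ref{sec:loading} to \ref{sec:pumping}. In Sec.~\ref{sec:Sr} we evaluate the bounds for strontium and discuss what an experiment would have to provide.

\section{Historical overview}
\label{sec:history}

\subsection{Deeply degenerate Fermi gases}

Strontium was first cooled to Fermi degeneracy in 2010 \cite{DeSalvo,Tey}. The JILA group later reached $T/T_F=0.07$ with ten spin states \cite{Sonderhouse}. It obtained polarized samples at $T/T_F=0.2$ by expelling the unwanted spin states, and with them most of the atoms. One of the lowest values for any element is $T/T_F\approx0.024$, or $s\approx0.24$, recently reported for lithium in a bath of erbium \cite{Karpov}.

\subsection{Redistribution of entropy}

Still lower entropies can be reached in a part of a lattice. Proposals of this kind filter out atoms \cite{Rabl,Popp} or push the entropy into a surrounding reservoir \cite{Ho,Bernier}, and there are versions for SU($N$) gases \cite{Mueller,Yamamoto}. Band insulators with $s\approx0.016$ have been made in this way \cite{Chiu}, and band insulators are now the starting point for very cold Hubbard systems \cite{Xu}. The price is a large share of the atoms.

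\subsection{Spins as an entropy reservoir}

The idea of passing entropy to spins and removing it by optical pumping goes back to Kastler \cite{Kastler}. It was demonstrated in a thermal gas of chromium, with dipolar relaxation coupling spin and motion \cite{Fattori}. This coupling is negligible in the ground state of strontium. Spins have also been used to cool a bosonic Mott insulator, with the entropy staying in the sample \cite{Medley}.

For lattice fermions, the transfer of entropy to the spins is known as Pomeranchuk cooling. It has been studied with series expansions and numerical methods \cite{Werner,Hazzard,Bonnes,Messio} and observed in ytterbium by Taie \textit{et al.} \cite{Taie}. That work is closest to ours. Its authors argued from the limit of zero tunneling that a defect-free Mott insulator forms below $s\approx\ln N$, so the value of our threshold is theirs. What is new, to our knowledge, is the cycle that removes the stored entropy, its optimal gain, and the rigorous bounds at finite tunneling.

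\section{The cooling cycle}
\label{sec:cycle}

\subsection{General considerations}

We consider fermions with $N\ge2$ spin states on $L$ sites, each of which has at most $z$ neighbors. The Hamiltonian is $H=K+H_0$, with
\begin{equation}
K=-t\sum_{(i,j)}\sum_{m=1}^N c^\dagger_{im}c_{jm},\qquad
H_0=\sum_i\Big[\frac U2\,n_i(n_i-1)+V_in_i\Big].
\end{equation}
The first sum runs over ordered pairs of neighbors, and $u=U/t>0$. Except in Sec.~\ref{sec:traps}, the trap is a box, $V_i=0$. The mean atom number is $M$, and the filling is $\nu=M/L\le1$. The cycle has three stages.

\emph{Loading.} The gas is brought into the Gibbs state $\rho\propto\exp[-(H-\mu\hat n)/T]$, where $\hat n=\sum_in_i$ and $0<T<\infty$. Its entropy is $S=Ms$. For isentropic loading, the usual assumption \cite{Werner,Hazzard,Bonnes}, $s$ is that of the initial gas. Any heating is to be included in $s$.

\emph{Freezing.} The tunneling is switched off. We denote by $\lambda$ the fraction of atoms that then share their site with another atom.

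\emph{Erasure.} Multiply occupied sites are emptied, \textit{e.g.}~by photoassociation. Every other atom is pumped to $m_F=9/2$ in the vibrational ground state of its site. With a probability of at most $\epsilon$ this fails and the atom is removed. The result is a mixture of occupation patterns of a polarized gas, whose entropy per atom we call $s_f$.

\subsection{Entropy after one cycle}

Let $h(x)=-x\ln x-(1-x)\ln(1-x)$. A polarized gas that occupies the sites at random has the entropy per atom $s_0(\nu)=h(\nu)/\nu$. Since $s_0'(\nu)=\nu^{-2}\ln(1-\nu)$, this function decreases from infinity to $s_0(1)=0$. We write $\mathcal H_k=\sum_{j=1}^k1/j$.

\medskip
\noindent\textbf{Result.} \emph{Suppose that the loaded gas satisfies}
\begin{equation}
s\le\ln N+s_0(\nu)-\sigma
\label{eq:condition}
\end{equation}
\emph{for some $\sigma\ge0$. The following statements hold for every $L$.}

\emph{(a) The cycle keeps at least the fraction $(1-\epsilon)(1-\lambda)$ of the atoms, and}
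\begin{equation}
s_f\le s_0\big[(1-\epsilon)(1-\lambda)\nu\big].
\label{eq:sf}
\end{equation}

\emph{(b) Sudden freezing gives $\lambda\le2z/u$. If $\nu=1$ and $u\ge6z$, it gives}
\begin{equation}
\lambda\le\frac{16z}{(u-3z)^2-8z(z-1)}.
\label{eq:sudden}
\end{equation}

\emph{(c) Let $\sigma>0$, and let $k\ge1$ be an integer with $32zNk\mathcal H_k\le u$. An explicit freezing ramp of duration $1/(4zNt)$ gives}
\begin{equation}
\lambda\le\frac{N^2}{\nu}\Big(e^{-\sigma u/4z}+30\,k\,e^{-2k}\Big).
\label{eq:smooth}
\end{equation}

\emph{(d) Conversely, take any frozen state of entropy $S$ in which a fraction $w$ of the sites is multiply occupied. Erasure with $\epsilon=0$ leaves a total entropy}
\begin{equation}
S_f\ge S-M\ln N-L\,[h(w)+w\ln N].
\label{eq:converse}
\end{equation}
\medskip

For $s\le\ln N$ we choose $\nu=1$. For $s>\ln N$ we choose $\nu$ such that $s_0(\nu)=s-\ln N$. In the limit $u\to\infty$ and $\epsilon\to0$, statements (a) and (b) show that all atoms are kept and $s_f\le\max(s-\ln N,0)$. Statement (d) gives the opposite inequality, however the gas was loaded, provided $w\to0$. An ideal cycle therefore acts as
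\begin{equation}
s\;\longrightarrow\;\max(s-\ln N,\,0),
\label{eq:map}
\end{equation}
and no lossless cycle of this form does better. Taking the largest admissible $k$ in (c), we also find that the loss $\lambda$ falls as $\exp(-cu/\ln u)$, with $c>0$ independent of $L$.

\section{Loading of the lattice}
\label{sec:loading}

\subsection{Energy and temperature}

We compare $\rho$ with a product state in which each site is empty with probability $1-\nu$ and otherwise holds one atom of random spin. This state has $M$ atoms on average and the entropy $M[\ln N+s_0(\nu)]$. Its energy is zero, because it has neither multiple occupation nor coherence between sites.

The Gibbs state minimizes $\langle H-\mu\hat n\rangle-TS$. Together with Eq.~(\ref{eq:condition}), this gives for $E=\langle H\rangle_\rho$
\begin{equation}
E\le-T\sigma M\le0.
\label{eq:energy}
\end{equation}
Since $K\ge-zt\,\hat n$ and $H_0\ge0$, we have $E\ge-ztM$. For $\sigma>0$ it follows that
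\begin{equation}
T\le zt/\sigma.
\label{eq:temperature}
\end{equation}

Let $P_i^{\,n}$ project on $n$ atoms at site $i$, and let $P_i^{>}=\sum_{n\ge2}P_i^{\,n}$. We define
\begin{equation}
p_i=\langle P_i^0\rangle,\qquad q_i=\langle n_iP_i^>\rangle,\qquad
D=\frac1{2L}\sum_i\langle n_i(n_i-1)\rangle ,
\end{equation}
and denote averages over the sites by a bar. Sudden freezing leaves the state unchanged. Because $n\le n(n-1)$ for $n\ge2$, it gives
\begin{equation}
\lambda\nu=\bar q\le2D.
\label{eq:lambdaD}
\end{equation}
From $E\le0$ we obtain $UD\le zt\nu$, and hence $\lambda\le2z/u$.

\subsection{Multiple occupation near unit filling}

Near unit filling, an atom can tunnel only by moving a defect or by creating or annihilating a pair of defects. We use this to sharpen the bound on the kinetic energy. The following estimates hold in any state. With $\delta=1-\nu$, counting the atoms gives
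\begin{equation}
\bar p=\delta+\overline{\langle(n_i-1)P_i^>\rangle}\le\delta+D.
\label{eq:holes}
\end{equation}
We split $c_{im}=a_{im}+b_{im}$, where $a_{im}=c_{im}P_i^1$ and $b_{im}=c_{im}P_i^>$. The tunneling then consists of three kinds of terms.

\emph{Motion of holes.} For $i\ne j$, the operator $\sum_ma^\dagger_{im}a_{jm}$ moves a lone atom from $j$ to the empty site $i$. It has norm one, requires $i$ to be empty, and leaves $j$ empty. Therefore
\begin{equation}
\Big|\sum_m\langle a^\dagger_{im}a_{jm}\rangle\Big|\le\sqrt{p_ip_j}\le\tfrac12(p_i+p_j).
\label{eq:aa}
\end{equation}
The sum over ordered pairs of neighbors is at most $zL\bar p$.

\emph{Motion of excess atoms.} We have $\sum_m\langle b^\dagger_{im}b_{im}\rangle=q_i$. The Cauchy-Schwarz inequality gives $|\sum_m\langle b^\dagger_{im}b_{jm}\rangle|\le\sqrt{q_iq_j}$, and the sum over pairs is at most $zL\bar q\le2zLD$.

\emph{Creation of pairs.} The remaining terms are $\sum_{i,m}b^\dagger_{im}\alpha_{im}+{\rm h.c.}$, where $\alpha_{im}$ is the sum of $a_{jm}$ over the neighbors $j$ of $i$. In $\sum_m\langle\alpha^\dagger_{im}\alpha_{im}\rangle$, each diagonal term is at most one, and Eq.~(\ref{eq:aa}) bounds the others. Summing over $i$ yields
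\begin{equation}
\sum_{i,m}\langle\alpha^\dagger_{im}\alpha_{im}\rangle\le zL\,[1+(z-1)\bar p].
\end{equation}
By the Cauchy-Schwarz inequality, the pair terms are at most $2\sqrt{2LD}\,\sqrt{zL[1+(z-1)\bar p]}$ in modulus.

We add the three contributions to the interaction energy $ULD$ and insert Eq.~(\ref{eq:holes}):
\begin{equation}
\frac{E}{Lt}\ge(u-3z)D-z\delta-\sqrt{8zD\,[1+(z-1)(D+\delta)]}.
\label{eq:lower}
\end{equation}
For $\delta=0$, $E\le0$, and $u\ge6z$, this implies $(u-3z)^2D\le8z+8z(z-1)D$. Solving for $D$ and using Eq.~(\ref{eq:lambdaD}) gives Eq.~(\ref{eq:sudden}). This completes the proof of (b).

The same inequality quantifies Pomeranchuk cooling. For $\delta=0$, the square root is at most $\sqrt{8zD}+3zD$. If $u>6z$, minimizing over $D$ gives $E/L\ge-2zt^2/(U-6zt)$. With Eq.~(\ref{eq:energy}), every unit-filled Gibbs state with $s<\ln N$ therefore obeys
\begin{equation}
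T\le\frac{2zt^2}{(U-6zt)(\ln N-s)}.
\end{equation}

\subsection{Loading without thermalization}
\label{sec:adiabatic}

The proof of (b) used equilibrium only to obtain $E\le0$. It applies to any state with this property, and there is a second way to reach such a state.

Take exactly $M=L$ atoms in a canonical initial state with $s=\ln N-\sigma$, $\sigma>0$, and heat capacity $C$. Suppose that the loading is adiabatic in the quantum-mechanical sense, so that it carries the $a$th energy level into the $a$th level of $H$. All matrix elements of $H$ vanish between the $N^M$ states with one atom per site. By the min-max principle, the lowest $N^M$ levels of $H$ thus have $E\le0$.

The initial populations are ordered, so $\rho_a\le1/a$. Every level beyond the first $N^M$ has $-\ln\rho_a>M\ln N$. The variable $-\ln\rho_a$ has mean $Ms$ and variance $C$. By Chebyshev's inequality, these levels have a total weight of at most $C/(\sigma M)^2$. Equation~(\ref{eq:sudden}) then holds up to this additive term, which is of order $1/M$ for an extensive heat capacity. This argument does not bound the duration of the loading.

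\section{Smooth freezing}
\label{sec:freezing}

At low temperature, most of the defects counted by Eq.~(\ref{eq:sudden}) are virtual, and a smooth ramp should remove them. We now prove this without assuming that the gas stays in equilibrium during the ramp. The bound on nested commutators is of the kind used for driven lattice systems \cite{Abanin}, and the ramp is a standard cutoff function \cite{Hormander}.

In this section $H_0$ includes the term $-\mu\hat n$, and $V_i$ is arbitrary. The gas starts in $\rho\propto e^{-H/T}$ and evolves under $H_0+\chi(\tau)K$.

\subsection{Design of the ramp}

We set $J=2zNt$, $\tau_r=1/(2J)$, and $\theta=\tau_r/\mathcal H_k$. Let $\chi(\tau)$ be the probability that $\xi_1+\dots+\xi_k>\tau$, where the $\xi_j$ are independent and uniform on $[0,\theta/j]$. Then $\chi=1$ for $\tau\le0$ and $\chi=0$ for $\tau\ge\tau_r$.

Define $I_l=\int_0^\infty|\chi^{(l)}|\,d\tau$, so that $I_0=\tau_r/2$. The function $-\chi'$ is a convolution of $k$ normalized boxes, and the derivative of the $j$th box has total variation $2j/\theta$. Letting the further derivatives act on the first $l-1$ boxes gives $I_l\le(l-1)!\,(2/\theta)^{l-1}$ for $1\le l\le k$. With $x=\theta/2$, we obtain
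\begin{equation}
J\sum_{l=0}^k\frac{I_lx^l}{l!}\le J\Big(\frac{\tau_r}2+\frac\theta2\,\mathcal H_k\Big)=\frac12 .
\label{eq:ramp}
\end{equation}

A real lattice ramp also changes $U$. In a box, the substitution $d\tau'=U(\tau)\,d\tau/U(0)$ makes $U$ constant, and $\chi$ then prescribes the relative value of $t/U$.

\subsection{Defects on a single site}

Let $A$ act on one site, with $\|A\|\le1$ and $[H_0,A]=-\Delta A$ for some $\Delta>0$. We claim that after the ramp
\begin{equation}
\langle A^\dagger A\rangle\le F(\Delta)\equiv e^{-\Delta/2T}+4\,(k!)^2\Big(\frac{8J\mathcal H_k}{\Delta}\Big)^{2k}.
\label{eq:local}
\end{equation}

Let $W$ be the evolution operator of the ramp, and set $B=W^\dagger AW$. We have to bound $\langle B^\dagger B\rangle_\rho$. The idea is that $B$ lowers the energy of the initial system by nearly $\Delta$, which a cold state can rarely supply.

Delaying the ramp by a time $y\ge0$ replaces $W$ by $We^{-iHy}$. In the interaction picture with respect to $H_0$, we write this operator as $e^{-iH_0(y+\tau_r)}\Omega_y$. With $\mathcal LB=[H,B]+\Delta B$, it follows that
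\begin{equation}
\Omega_y^\dagger A\,\Omega_y=e^{i\Delta\tau_r}e^{iy\mathcal L}B.
\label{eq:delay}
\end{equation}
The left-hand side has the Dyson series
\begin{equation}
\sum_{n\ge0}i^n\!\!\int_{0<\tau_n<\dots<\tau_1}\!\!d^n\tau\;\prod_{j=1}^n\chi(\tau_j-y)\;
[K(\tau_n),\dots[K(\tau_1),A]\dots],
\label{eq:dyson}
\end{equation}
where $K(\tau)=e^{iH_0\tau}Ke^{-iH_0\tau}$.

Since $H_0$ is a sum of on-site terms, $K(\tau)$ is a sum of bond operators of norm at most $Nt$. These are even in the fermions, so they commute with operators on other sites. After $j-1$ commutators, each term involves at most $j$ sites, which touch at most $zj$ bonds. The $n$-fold commutator therefore has norm at most $\prod_{j=1}^n(2Nt\,zj)=n!\,J^n$.

We now differentiate Eq.~(\ref{eq:dyson}) $k$ times with respect to $y$ and let $y\to0$. This is legitimate because $\chi^{(k)}$ is bounded and the resulting series converges uniformly for small $y$. After applying the Leibniz rule and taking absolute values, the integrand is symmetric in the $\tau_j$. The factor $n!$ thus removes the time ordering, and
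\begin{equation}
\|\mathcal L^kB\|\le k!\sum_nJ^n\!\!\sum_{l_1+\dots+l_n=k}\;\prod_{j=1}^n\frac{I_{l_j}}{l_j!}
\le\frac{k!}{x^k}\sum_n\Big(J\sum_{l=0}^k\frac{I_lx^l}{l!}\Big)^{n}
\le2\,k!\,(4J\mathcal H_k)^k .
\label{eq:derivative}
\end{equation}
The last step uses Eq.~(\ref{eq:ramp}) and $1/x=4J\mathcal H_k$.

In the eigenbasis of $H$ we have $\langle B^\dagger B\rangle_\rho=\sum_{a,b}\rho_b|B_{ab}|^2$. We split this sum in two.

Terms with $E_a-E_b\le-\Delta/2$ satisfy $\rho_b\le\rho_ae^{-\Delta/2T}$. They contribute at most $e^{-\Delta/2T}\langle BB^\dagger\rangle_\rho\le e^{-\Delta/2T}$.

All other terms have $E_a-E_b+\Delta>\Delta/2$. Since $(\mathcal L^kB)_{ab}=(E_a-E_b+\Delta)^kB_{ab}$, they contribute at most $(2/\Delta)^{2k}\|\mathcal L^kB\|^2$. Inserting Eq.~(\ref{eq:derivative}) proves Eq.~(\ref{eq:local}).

\subsection{Box traps}

Let $\mu_i=\mu-V_i$. We apply Eq.~(\ref{eq:local}) to $A=c^\dagger_{im}P_i^0$, which has $\Delta=\mu_i$, and to $A=c_{im}P_i^{\,n}$, which has $\Delta=(n-1)U-\mu_i$. Summing over $m$ in the second case, we find after the ramp
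\begin{equation}
p_i\le F(\mu_i),\qquad n\langle P_i^{\,n}\rangle\le NF\big((n-1)U-\mu_i\big),
\label{eq:defects}
\end{equation}
whenever the argument of $F$ is positive. Note that $F$ is decreasing.

In a box there are two cases. If $\mu\le U/2$, the second bound gives $\bar q\le N(N-1)F(U/2)$. If $\mu>U/2$, the first gives $\bar p\le F(U/2)$. The ramp conserves the atom number, so the equality in Eq.~(\ref{eq:holes}) and $n\le2(n-1)$ then give $\bar q\le2F(U/2)$. In both cases $\lambda\le N^2F(U/2)/\nu$.

By Eq.~(\ref{eq:temperature}), the first term of $F(U/2)$ is at most $e^{-\sigma u/4z}$. In the second term, $8J\mathcal H_k/\Delta=32zN\mathcal H_k/u\le1/k$. With $k!\le e\sqrt k\,(k/e)^k$, this term is at most $4e^2ke^{-2k}<30ke^{-2k}$. This proves (c).

\subsection{Other traps}
\label{sec:traps}

Consider now an arbitrary potential, an integer $M$, and $s\le\ln N-\sigma$ with $\sigma>0$. Suppose that the $M$ lowest values of $V_i$ span less than $U$. As the comparison state, we fill these sites with one atom of random spin each. This state has the entropy $M\ln N$ and zero kinetic energy, and it minimizes $\langle H_0\rangle$ at the given mean atom number. Its energy thus exceeds that of $\rho$ by at most $ztM$, and Eq.~(\ref{eq:temperature}) follows as before.

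Equation~(\ref{eq:defects}) then applies to a ramp at fixed $U$ and $V_i$. Every site with $\Delta\le\mu_i\le U-\Delta$ is singly occupied, and every site with $\mu_i\le-\Delta$ is empty, each with an error probability of at most $N^2F(\Delta)$. Up to this error, defects in the singly filled region are confined to its edges.

\section{Optical pumping}
\label{sec:pumping}

After freezing, a fraction $(1-\lambda)\nu$ of the sites is singly occupied. The filling after erasure is therefore $\nu_f\ge(1-\epsilon)(1-\lambda)\nu$. Each site is now either empty or holds an atom in one definite state. Subadditivity of the entropy and concavity of $h$ give $S_f\le Lh(\nu_f)$, whatever the correlations between the errors. Hence $s_f\le s_0(\nu_f)$, which proves (a).

For the converse, we dephase the frozen state in the occupation numbers $\{n_i\}$, which cannot lower its entropy. A given pattern has $\prod_i\binom N{n_i}\le N^{\sum_in_i}$ spin states. Thus $S\le S_{\rm occ}+M\ln N$, where $S_{\rm occ}$ is the Shannon entropy of the patterns.

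A pattern is specified by the set of singly occupied sites, together with the positions and atom numbers of the multiply occupied ones. For $\epsilon=0$, the first of these has the entropy $S_f$. The second has an entropy of at most $L[h(w)+w\ln N]$, again by subadditivity and concavity. This proves (d).

\section{Degenerate Fermi gases of $^{87}$Sr}
\label{sec:Sr}

\subsection{A single cycle}

An ideal Fermi gas in a harmonic trap has
\begin{equation}
(T_F/T)^3=6f_3,\qquad s=4f_4/f_3-\mu/T,\qquad f_n=-{\rm Li}_n(-e^{\mu/T}),
\end{equation}
for any number of equally populated spin states. At low temperature, $s\simeq\pi^2T/T_F$. The values $T/T_F=0.10$, $0.14$, and $0.25$ correspond to $s=0.97$, $1.33$, and $2.25$. All of them lie below $\ln10$, and the threshold is at $T/T_F\approx0.26$. With two spin states it would be at $0.07$.

In a deep cubic lattice of depth $V_0$ and wave number $k_L$, one has $u\simeq(k_La/\sqrt2)\exp(2\sqrt{V_0/E_{\rm rec}})$ \cite{Bloch}. For the scattering length $a=96\,a_0$ and the 532-nm lattice of Ref.~\cite{Review}, $u=100$ is reached near $15\,E_{\rm rec}$, and $u=400$ near $21\,E_{\rm rec}$.

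Table~\ref{tab:bounds} lists the resulting bounds. They use only sudden freezing, because the constants in Eq.~(\ref{eq:smooth}) are too crude for these depths. The second row allows for a 1\% deficit in atom number. In this case the right-hand side of Eq.~(\ref{eq:lower}) is convex in $D$, negative at $D=0$, and positive at $D=0.0093$, so that $D<0.0093$.

\begin{table}[h]
\centering
\begin{tabular*}{140mm}{@{\extracolsep{\fill}}ccccccc}\hline\hline
$U/t$ & $\nu$ & $\epsilon$ & $\lambda$ & atoms kept & $s_f$ & $T/T_F$\\
 & & & (at most) & (at least) & (at most) & (at most)\\ \hline
100 & 1    & 0.2   & 0.015   & 78\%   & 0.66  & 0.067\\
100 & 0.99 & 0.01  & 0.019   & 97\%   & 0.17  & 0.017\\
100 & 1    & 0.01  & 0.015   & 97\%   & 0.12  & 0.012\\
200 & 1    & 0.001 & 0.0029  & 99.6\% & 0.026 & 0.0026\\
400 & 1    & 0.001 & 0.00066 & 99.8\% & 0.012 & 0.0012\\ \hline\hline
\end{tabular*}
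\caption{Bounds after one cycle for $z=6$ and any loaded entropy $s\le\ln N$, with $\lambda$, $s_f$, and $T/T_F$ rounded to two digits. The last column gives the temperature of a harmonically trapped gas with the entropy $s_f$.}
\label{tab:bounds}
\end{table}

At $u=100$ and unit filling, any pumping error up to 4\% gives $s_f<0.24$, the value reported in Ref.~\cite{Karpov}. Even $\epsilon=0.2$ gives a polarized gas with about a third of the entropy per atom of the polarized samples of Ref.~\cite{Sonderhouse}. The last row lies below the entropy of the band insulator of Ref.~\cite{Chiu}, and it refers to the whole sample.

\subsection{Other spin compositions and repeated cycles}

The polarized insulator can be divided into slabs, and each slab rotated into its own spin state. This operation is unitary. The bounds on $s_f$ therefore carry over to mixtures of any number of components.

With ten slabs, the cycle can be repeated. This requires the domains to be mixed again, \textit{e.g.}~by slowly removing a spin-dependent potential as in Ref.~\cite{Medley}. If mixing and loading add an entropy $\delta s$ per atom, an otherwise ideal cycle maps $s$ to $\max(s+\delta s-\ln N,0)$.

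Laser cooling alone brings $^{87}$Sr to $T/T_F\approx2$ \cite{Mukaiyama}, or $s=7.87$. Four ideal cycles then remove all of the entropy, provided $\delta s<0.33$. Within the model, deep Fermi degeneracy thus needs no evaporation at all. With two spin states, at least twelve cycles would be required.

\subsection{Experimental requirements}

The numbers above are bounds within a single-band model. Three conditions for reaching them in the laboratory are not established here.

First, the loading must end in equilibrium with $s\le\ln N$, or in some other state with $E\le0$. In Ref.~\cite{Review}, a round trip through a $16\,E_{\rm rec}$ lattice heated ten spin states from $T/T_F=0.14$ to $0.30$. This adds about 1.3 to the entropy per atom, while the margin available for the loading alone is 0.97. Equilibration is also slow at large $u$, since double occupancies are long-lived \cite{Sensarma}. Statement (c) shows that equilibrium is not needed during the final ramp, but only for very large $u$.

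Second, the error $\epsilon$ includes vibrational excitation by photon recoil and by reabsorbed light. The pumping must therefore be combined with sideband cooling. Recent sideband cooling of bosonic strontium in a lattice \cite{Eckner} left about 20\% of the atoms vibrationally excited, which motivates the first row of Tab.~\ref{tab:bounds}. Errors at the percent level in a dense lattice of $^{87}$Sr remain to be demonstrated.

Third, the last column of the table assumes an isentropic release from the lattice. Atom loss during this step heats the gas \cite{Timmermans}, and a polarized gas does not thermalize by $s$-wave collisions. The bounds on $s_f$ and on the filling do not depend on the release.

\section{Outlook}

We have shown that the nuclear spin of $^{87}$Sr can serve as an erasable store for the entropy of a Fermi gas. Its capacity is exactly $\ln10$ per atom and cycle, and the errors caused by finite tunneling are bounded independently of the system size.

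The most direct application is the three-dimensional lattice clock. It needs a polarized band insulator, which the cycle delivers without any release from the lattice. The same state is a natural starting point for adiabatic routes to magnetic order, and the proofs apply unchanged to $^{173}$Yb. On the theoretical side, the main open problems are a bound on the loading time and a version of Eq.~(\ref{eq:smooth}) that is useful near $u=30$.

\end{document}
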